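\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calT}{\mathcal T}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\FMap}{FMap}
\DeclareMathOperator{\genus}{genus}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\title{Universality of Big Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

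\begin{abstract}
Grant, Rafi and Verberne showed that if the mapping class group of a stable surface has a coarsely bounded generating set and an essential shift, then it contains a quasi-isometric copy of the infinite cube. We show that, unless the shift is a puncture shift, the group contains a quasi-isometric copy of every separable metric space. The exception is necessary: $c_0$ does not coarsely embed in the mapping class group of the shark tank. For stable surfaces with finitely many punctures, we show that a mapping class group with a coarsely bounded generating set is either hyperbolic or contains every separable metric space quasi-isometrically.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a connected, orientable, second-countable surface of infinite type with empty boundary. We write $E$ for its space of ends and $E^G$ for the set of non-planar ends. A \emph{puncture} is an isolated planar end. The surface is \emph{stable} if each end has a neighborhood in $E$ that is homeomorphic, respecting $E^G$, to arbitrarily small neighborhoods of that end.

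The mapping class group $\Map(\Sigma)$ is a Polish group. Following Rosendal \cite{Ros}, a subset is \emph{coarsely bounded}, or CB, if it is bounded in every continuous left-invariant pseudometric. The group is \emph{locally CB} if it has a CB neighborhood of the identity, and \emph{CB generated} if it has a CB generating set. In the second case all such generating sets give quasi-isometric word metrics. Mann and Rafi \cite{MR} determined when these properties hold for stable surfaces. We study which metric spaces embed in these groups.

One source of geometry is a shift. Let $\sigma_0$ be a square in which a disk has been replaced by a surface $\Sigma_0$ with one boundary circle. Glue copies $\sigma_i\supset\Sigma_i$, $i\in\ZZ$, side by side to form a strip $\sigma$. Suppose $\sigma$ is properly embedded in $\Sigma$ and runs from an end $x$ to a different end $y$. The translation $\sigma_i\to\sigma_{i+1}$, tapered to the identity in a collar of $\sigma$, is a \emph{shift} $h$ with \emph{pieces} $\Sigma_i$. It is \emph{essential} if $\langle h\rangle$ is not CB. We call it a \emph{puncture shift} if $\Sigma_0$ is a disk with finitely many punctures.

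Mapping class groups of surfaces of finite type have finite asymptotic dimension \cite{BBF}. Now let $\Sigma$ be stable with $\Map(\Sigma)$ CB generated. Grant, Rafi and Verberne \cite[Theorem 1.1]{GRV} proved that an essential shift forces infinite asymptotic dimension, by embedding the cube $Q^\infty$ of finitely supported $0$--$1$ sequences with the $\ell^1$ metric. Kopreski and Shaji \cite{KS} showed that the asymptotic dimension is infinite whenever $\Map(\Sigma)$ is not CB. Bar-Natan, Qing and Rafi \cite{BQR} and Bar-Natan and Verberne \cite{BV} showed that $\Map(\Sigma)$ is hyperbolic or contains a quasi-isometric copy of every $\ZZ^n$.

Both $Q^\infty$ and $\ZZ^n$ lie in $\ell^1$, and so embed coarsely in Hilbert space. Rosendal \cite[Problem 2]{Ros2} asks which non-trivial geometric properties big mapping class groups can have, meaning properties that pass to subspaces and fail for universal separable metric spaces. We show that in the presence of an essential shift there are usually none. Call $\Map(\Sigma)$ \emph{universal} if every separable metric space embeds in it quasi-isometrically.

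\begin{theorem}[Main Theorem]\label{Thm:Main}
Let $\Sigma$ be stable and let $\Map(\Sigma)$ be CB generated. If $\Map(\Sigma)$ contains an essential shift that is not a puncture shift, then $\Map(\Sigma)$ is universal.
\end{theorem}

No larger class of spaces can be embedded, because $\Map(\Sigma)$ is itself quasi-isometric to a separable space. A universal group contains every expander family, every finitely generated group and every CB generated Polish group quasi-isometrically. By a theorem of Kalton \cite{Kal} on $c_0$, it does not coarsely embed in any reflexive Banach space, and so has no coarsely proper continuous isometric action on one.

Stability and CB generation are used only to obtain the following topological condition, which is adapted from \cite[Definition 1.3]{GRV}.

\begin{definition}[Two-sided shift]\label{Def:two-sided}
A shift from $x$ to $y$ is \emph{two-sided} if there are an open finite index subgroup $\Gamma\le\Map(\Sigma)$ and disjoint closed $\Gamma$--invariant sets $X,Y\subset E$, with $x\in X$ and $y\in Y$, such that one of the following holds.
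\begin{itemize}
\item[(G)] The pieces have positive genus and $X\sqcup Y=E^G$.
\item[(E)] Some piece has an end in a $\Gamma$--invariant set $O\subset E$ whose set of accumulation points is $X\sqcup Y$.
\end{itemize}
\end{definition}

Definition~\ref{Def:universal} extends universality to all Polish groups. In that generality it implies that every separable metric space embeds coarsely.

\begin{theorem}[Arbitrary surfaces]\label{Thm:General}
If $\Map(\Sigma)$ contains a two-sided shift that is not a puncture shift, then $\Map(\Sigma)$ is universal. The embeddings can be chosen to take values in an abelian group generated by Dehn twists.
\end{theorem}

For example, this applies to every surface with $2\le\abs{E^G}<\infty$, whatever its planar ends.

Puncture shifts must be excluded. The basic example in \cite{GRV} is the \emph{shark tank} $T$, a cylinder with a bi-infinite discrete sequence of punctures. It is stable, $\Map(T)$ is CB generated, and the shift along the punctures is essential.

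\begin{theorem}[The shark tank]\label{Thm:Shark}
The Banach space $c_0$ does not coarsely embed in $\Map(T)$.
\end{theorem}

Thus $\Map(T)$ does have a non-trivial property in Rosendal's sense. Also, the mapping class group of the ladder surface (two ends, both non-planar) does not coarsely embed in $\Map(T)$, so these two groups are not quasi-isometric.

For two large classes of surfaces we can say exactly which groups are universal. A subsurface is \emph{non-displaceable} if it meets all of its images under homeomorphisms of $\Sigma$.

\begin{theorem}[Classification]\label{Thm:Classification}
Let $\Sigma$ be stable and let $\Map(\Sigma)$ be CB generated.
\begin{enumerate}
\item If $\Sigma$ has no non-displaceable subsurface of finite type, then exactly one of the following holds: $\Map(\Sigma)$ is CB, $\Sigma$ is the shark tank, or $\Map(\Sigma)$ is universal.
\item If $\Sigma$ has finitely many punctures, then $\Map(\Sigma)$ is either hyperbolic (possibly CB) or universal.
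\end{enumerate}
\end{theorem}

Part (2) strengthens the dichotomy of \cite{BQR,BV} for these surfaces. It is the only statement here whose proof uses those two preprints. We do not settle the case of puncture shifts in general.

\begin{question}
Suppose all essential shifts of $\Sigma$ are puncture shifts. When is $\Map(\Sigma)$ universal? Does $\Map(T)$ coarsely embed in Hilbert space?
\end{question}

\subsection*{Outline of the paper}
In Section~\ref{Sec:Universal} we reduce universality to embedding the integer lattice of $c_0$. In Section~\ref{Sec:Twists} we push many small subsurfaces around concentric tracks. The key point is that one lap by any finite set of them has bounded cost, independent of the set. This produces a supremum norm where the cube of \cite{GRV} has a sum. The construction is a discrete relative of the embedding of $C([0,1])$ in homeomorphism groups of manifolds by Mann and Rosendal \cite{MRo}. Section~\ref{Sec:Shifts} proves Theorems~\ref{Thm:Main} and~\ref{Thm:General}. The lower bound there combines annular projections with the length functions of \cite{GRV}. Section~\ref{Sec:Shark} proves Theorem~\ref{Thm:Shark}, using Kalton's interlaced tuples and the maps that fill in punctures. Theorem~\ref{Thm:Classification} is proved in Section~\ref{Sec:Sources}.

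\section{Universal groups}\label{Sec:Universal}

\subsection{Quasi-isometric embeddings}
We use the following criterion for coarse boundedness.

\begin{fact}[{\cite[Proposition 2.15]{Ros}}]\label{Fact:CB}
A subset $B$ of a Polish group is CB if and only if, for every identity neighborhood $\nu$, there are a finite set $F$ and $n\ge1$ with $B\subset(F\cup\nu)^n$.
\end{fact}

For a compact subsurface $K\subset\Sigma$, let $\nu_K$ be the group of mapping classes with a representative that is the identity on $K$. These groups form a neighborhood basis of the identity.

\begin{definition}\label{Def:universal}
A map $f$ from a metric space $(M,d)$ to a Polish group $G$ is a \emph{quasi-isometric embedding} if the following hold, with $a,b$ ranging over $M$ and $n$ over the positive integers.
\begin{itemize}
\item[(Q1)] There is a CB set $B$ such that $d(a,b)\le n$ implies $f(a)^{-1}f(b)\in B^n$.
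\item[(Q2)] For each CB set $B$ there is $C$ such that $f(a)^{-1}f(b)\in B^n$ implies $d(a,b)\le Cn$.
\end{itemize}
The group $G$ is \emph{universal} if every separable metric space admits such a map to $G$.
\end{definition}

When $G$ is CB generated this is the usual notion for the word metric. In general such a map is a coarse embedding. Both conditions are preserved by precomposition with a quasi-isometric embedding of metric spaces.

\subsection{The space $\Lambda$}
Let $\Lambda$ be the group of finitely supported integer sequences $a=(a_1,a_2,\dots)$ with the norm $\norm a=\max_j\abs{a_j}$. Rounding coordinates is a quasi-isometry $c_0\to\Lambda$. Aharoni \cite{Aha} proved that every separable metric space has a bi-Lipschitz embedding in $c_0$. Hence $G$ is universal as soon as $\Lambda$ embeds quasi-isometrically in $G$.

Our construction will embed large balls of $\Lambda$. We assemble them by a dyadic cut-off, a standard device in embedding theory (compare \cite{BL}).

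\begin{lemma}\label{Lem:cutoff}
There is a map $\xi=(\xi_k)_{k\ge0}\colon\Lambda\to\bigoplus_{k\ge0}\Lambda$ such that, for all $a,b\in\Lambda$,
\[
\sum_k\norm{\xi_k(a)-\xi_k(b)}\le16\norm{a-b}
\quad\text{and}\quad
\max_k\,\min\big\{2^k,\norm{\xi_k(a)-\xi_k(b)}\big\}\ge\tfrac18\norm{a-b}.
\]
\end{lemma}

\begin{proof}
Let $\lambda_k(r)=\max\{0,\min\{2r-2^k,\,2^{k+3}-r\}\}$. Obtain $\xi_k(a)$ by truncating each entry of $a$ to the interval $[-\lambda_k(\norm a),\lambda_k(\norm a)]$. Each $\xi_k$ is $2$--Lipschitz. It vanishes unless $2^{k-1}<\norm a<2^{k+3}$, which holds for at most four $k$. This gives the first inequality.

For the second, note that $\xi_k(a)=a$ if $2^k\le\norm a\le2^{k+2}$. Assume $\norm a\ge\norm b$. If $\norm a\le1$, take $k=0$. Otherwise choose $k$ with $2^{k+1}\le\norm a<2^{k+2}$, so that $\xi_k(a)=a$ and $\norm{a-b}\le 8\cdot2^k$. If $\norm b\ge2^k$, then $\xi_k(b)=b$. If $\norm b<2^k$, then $\norm{\xi_k(a)-\xi_k(b)}\ge\norm a-\norm b\ge2^k$. The inequality follows in both cases.
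\end{proof}

\section{Multitwists}\label{Sec:Twists}

We write $T_\alpha$ for the Dehn twist about a simple closed curve $\alpha$. Two curves \emph{cross} if their geometric intersection number is positive. We use the change of coordinates principle and the lantern relation as in \cite{FM}, and the classification of surfaces \cite{Ric}.

\subsection{Towers}
Let $R\subset\Sigma$ be a connected subsurface, closed as a subset, whose boundary is one circle or one properly embedded line. Let $H_R$ be the group of mapping classes supported in $R$. A \emph{bead} is a subsurface in the interior of $R$ that is cut off by one circle and is not a disk.

\begin{definition}[Tower]
A \emph{tower along $R$} is a sequence of disjoint essential oriented curves $\alpha_1,\alpha_2,\dots$ of the following form. The curve $\alpha_1$ meets $R$ in one arc. Given $\alpha_j$, choose a bead $Z_j$ and an arc in $R$ from the right side of $\alpha_j$ to $\partial Z_j$. Thicken the union of $\alpha_j$, the arc and $Z_j$ on the right of $\alpha_j$. The result is a subsurface $A_j$ bounded by $\alpha_j$ and a second curve $\alpha_{j+1}$, which we orient parallel to $\alpha_j$. We require the $A_j$ to have disjoint interiors.
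\end{definition}

The curves of a tower are pairwise non-isotopic, since a region bounded by two of them contains a bead. Set
\[
\tau_j=T_{\alpha_{2j}}T_{\alpha_{2j-1}}^{-1},
\qquad
\tau^a=\prod_j\tau_j^{a_j}\quad(a\in\Lambda).
\]
The map $\tau_j$ pushes the bead $Z_{2j-1}$ once around $A_{2j-1}$, and $a\mapsto\tau^a$ is a homomorphism. For a finite non-empty set $I\subset\NN$, let $\tau_I=\prod_{j\in I}\tau_j$. Using the level sets of $a$, we see that
\begin{equation}\label{Eq:levels}
\tau^a\text{ is a product of at most $2\norm a$ elements of the form }\tau_I^{\pm1}.
\end{equation}

The arcs of the $\alpha_j$ outside $R$ are parallel, and we place them in a single band $U$ attached to $\partial R$. The surface $W=R\cup U$ has two boundary components, at least one of which is a circle. Fix such a circle $\rho$. Let $m$ be the cocore of $U$, an arc from $\rho$ to the other boundary component. A \emph{$U$--curve} is a curve in $W$ that meets $m$ once, transversely. Up to isotopy it consists of the core of $U$ and an arc in $R$, which we call \emph{its arc}.

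\begin{lemma}\label{Lem:gather}
Let $I\subset\NN$ be finite and non-empty.
\begin{enumerate}
\item We have $\tau_I\in(T_\delta T_\rho^{-1})^{\pm1}H_R$ for a $U$--curve $\delta$ whose arc cuts off from $R$, on the side of $\rho$, a boundary connected sum of the beads $Z_{2j-1}$, $j\in I$.
\item Suppose all the beads have positive genus, and let $\delta_0$ be any $U$--curve whose arc does not separate $R$. Then $\tau_I$ is a product of eight elements of $H_R\cup\{T_\rho^{\pm1},T_{\delta_0}^{\pm1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The arc $m$ meets each $A_i$ in one arc. As $Z_{2j-1}$ goes around $A_{2j-1}$ it drags a finger of $m$ with it. So $\tau_j(m)$ is the band sum of $m$ and $\partial Z_{2j-1}$ along an arc $\eta_j\subset A_{2j-1}$ that meets $m$ only at its initial point. All the pushes go in the same direction, so the $\eta_j$ leave $m$ on the same side. They are disjoint, and they run parallel through half of $U$ until they enter $R$.

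Join the arcs $\eta_j$, $j\in I$, by a transverse segment just inside $R$. Let $P\subset R$ be a regular neighborhood of this segment, the parts of the $\eta_j$ beyond it, and the beads at which they end. Then $P$ has one boundary circle. Up to isotopy fixing endpoints, $\tau_I(m)$ is the band sum of $m$ and $\partial P$ along one arc $\eta$ through that half of $U$.

Slide the initial point of $\eta$ along $m$ onto $\rho$, and let $\delta$ be the band sum of $\rho$ and $\partial P$ along the resulting arc $\eta'$. This is a $U$--curve of the stated form. The maps $(T_\delta T_\rho^{-1})^{\pm1}$ push $P$ around $\rho$ in the two directions. For one of them the finger of $m$ follows $\eta$, so it has the same effect on $m$ as $\tau_I$. The two maps then differ by a mapping class supported in $W$ cut along $m$, and such a class lies in $H_R$.

(2) The bead $Z_2$ may be taken disjoint from $P$. Choose a non-separating curve $a\subset Z_2$ and join it to $q=\partial P$ by an arc in $R$ that avoids $\eta'$ and the interior of $P$. A neighborhood of $\rho$, $q$, $a$ and the two arcs is a four-holed sphere, with boundary curves $\rho,q,a$ and a fourth curve $e$. In it, $\delta$ encloses $\rho$ and $q$, and there is a curve $b\subset R$ enclosing $q$ and $a$. For a suitable curve $\delta'$ enclosing $\rho$ and $a$, the lantern relation gives
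\[
T_\delta=T_\rho T_qT_a\,T_e\,T_{\delta'}^{-1}\,T_b^{-1}.
\]
The arc $m$ runs through the four-holed sphere from $\rho$ to $e$ and misses $b$. Since $i(b,\delta')=2$, both $e$ and $\delta'$ are $U$--curves. A curve in $Z_2$ that meets $a$ once meets each of them an odd number of times, so their arcs do not separate $R$. By change of coordinates, $T_e$ and $T_{\delta'}$ are conjugate to $T_{\delta_0}$ by elements of $H_R$. As $T_q,T_a,T_b\in H_R$, we obtain
\[
T_\delta\in T_\rho\,H_R\,T_{\delta_0}\,H_R\,T_{\delta_0}^{-1}\,H_R .
\]
Now apply (1).
\end{proof}

\subsection{Twisting}
For curves $\gamma,\gamma'$ crossing a curve $\alpha$, let $d_\alpha(\gamma,\gamma')$ be the diameter of the union of their projections to the arc graph of the annular cover of $\alpha$. It is invariant under mapping classes fixing $\alpha$ and satisfies the triangle inequality. There is a universal constant $\kappa$ such that
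\begin{itemize}
\item[(T1)] $d_\alpha(\gamma,\gamma')\le i(\gamma,\gamma')+\kappa$;
\item[(T2)] $d_\alpha(\gamma,T_\alpha^n\gamma)\ge\abs n-\kappa$ for every $n$;
\item[(T3)] $d_\alpha(\gamma,T_\alpha^n\gamma')\le\kappa$ for some $n$.
\end{itemize}
See \cite[Section 2.4]{MM} and \cite[Section 2]{FLM}. Each statement takes place in a subsurface of finite type, so it holds in $\Sigma$. The next lemma follows the method of \cite{FLM}; projections are used in a similar way for big mapping class groups in \cite{MR,BQR}.

\begin{lemma}\label{Lem:twist}
Let $\mu$ be a finite set of curves, let $\nu\le\Map(\Sigma)$ fix each of them, and let $F\subset\Map(\Sigma)$ be finite. There is a constant $C$ with the following property. Let $g=s_1\cdots s_n$, with $n\ge1$ and $s_t\in F\cup\nu$, be a finite multitwist in which a curve $\alpha$ has exponent $e$. If $\alpha$ crosses some curve of $s_1\cdots s_t(\mu)$ for every $0\le t\le n$, then $\abs e\le Cn$.
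\end{lemma}

\begin{proof}
Choose $\gamma_t\in s_1\cdots s_t(\mu)$ crossing $\alpha$. Since $g$ fixes $\alpha$, we may take $\gamma_n=g\gamma_0$. The numbers $i(\gamma_{t-1},\gamma_t)$ are at most a constant $b$ depending only on $\mu$ and $F$. By (T1), $d_\alpha(\gamma_0,g\gamma_0)\le n(b+\kappa)$.

Choose a curve $\delta$ that crosses $\alpha$ and no other curve of the multitwist. By (T3) we may assume $d_\alpha(\gamma_0,\delta)\le\kappa$. Then $g\delta=T_\alpha^e\delta$, and (T2) gives
\[
\abs e-\kappa\le d_\alpha(\delta,g\delta)\le2\kappa+n(b+\kappa).\qedhere
\]
\end{proof}

\section{Two-sided shifts}\label{Sec:Shifts}

Let $h$ be a two-sided shift that is not a puncture shift. Then $\Sigma_0$ has positive genus, or is planar with infinitely many ends. We enlarge $\Gamma$ to the full stabilizer of $X$, $Y$ and, in case (E), $O$. It then contains all Dehn twists.

Choose a curve $\gamma$ that separates $\Sigma$ into subsurfaces $\Sigma_X$ and $\Sigma_Y$ whose end spaces contain $X$ and $Y$ respectively. Call a piece \emph{heavy} if it has positive genus in case (G), or an end in $O$ in case (E). A power of $h$ lies in $\Gamma$. Hence $\Sigma_X$ contains infinitely many heavy pieces of negative index, and $\Sigma_Y$ contains infinitely many of positive index. Set
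\[
\sigma_-=\bigcup_{i\le0}\sigma_i,\qquad\sigma_+=\bigcup_{i\ge0}\sigma_i,\qquad
\beta=\sigma_{-1}\cap\sigma_0,\qquad H_\pm=H_{\sigma_\pm}.
\]
Note that $\sigma_0$ belongs to both halves. For every compact $K$, a power of $h$ conjugates $H_+$ into $\nu_K$, and likewise for $H_-$. So both groups are CB by Fact~\ref{Fact:CB}, as in \cite[Section 3]{SC}.

\subsection{The towers}
We construct subsurfaces $D_{k,j}\subset\sigma$, for $k\ge0$ and $j\ge1$, with $D_{k,j}\subset D_{k,j+1}$. Each has one boundary circle $\alpha_{k,j}$, meets $\beta$ in one arc, and meets only finitely many $\sigma_i$. Those with different $k$ are disjoint.
\begin{itemize}
\item The surface $D_{k,1}$ is a neighborhood of $2^k$ heavy pieces of negative index in $\Sigma_X$, of $2^k$ heavy pieces of positive index in $\Sigma_Y$, and of a tree that joins them and crosses $\beta$ once.
\item The surface $D_{k,j+1}$ is a neighborhood of $D_{k,j}$, a new bead $Z_{k,j}\subset\sigma_+$, and an arc in $\sigma_+$ joining them.
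\end{itemize}
If $\Sigma_0$ has positive genus, each bead is a piece of positive index. If $\Sigma_0$ is planar, we fix disjoint non-empty clopen sets $E_{k,j}$ of ends of $\Sigma_0$ and let $Z_{k,j}$ have end space $E_{k,j}$.

To see that this can be done, enumerate the pairs $(k,j)$ so that $(k,j)$ precedes $(k,j+1)$. At each stage we have used finitely many disjoint subsurfaces, each cut off on either side of $\beta$ by one arc. On each side of $\beta$ their complement in $\sigma$ is connected and contains all but finitely many of the pieces on that side. In the planar case it also has all the unused $E_{k,j}$ among its ends. So the next step can be made in this complement.

For each $k$, the curves $\alpha_{k,j}$ form a tower along $R=\sigma_+$, whose band lies in $\sigma_-$. Let $\tau_k^{\,a}$, $a\in\Lambda$, be its multitwists. All the curves $\alpha_{k,j}$ are disjoint and pairwise non-isotopic. We obtain a homomorphism
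\[
\Phi\colon\bigoplus_{k\ge0}\Lambda\to\Gamma,\qquad\Phi(\mathbf a)=\prod_k\tau_k^{\,\mathbf a_k}.
\]

\begin{proposition}\label{Prop:upper}
The element $\Phi(\mathbf a)$ is a product of at most $16\sum_k\norm{\mathbf a_k}$ elements of $H_-\cup H_+$.
\end{proposition}

\begin{proof}
By \eqref{Eq:levels}, it is enough to show that in each tower $\tau_I$ is a product of eight such elements. The curve $\rho$ consists of a side of the band and an arc of $\beta$, so $T_\rho\in H_-$.

If $\Sigma_0$ has positive genus, choose a $U$--curve $\delta_0$ whose arc is non-separating and lies in $\sigma_0$. Then $T_{\delta_0}\in H_-$, and Lemma~\ref{Lem:gather}(2) applies.

If $\Sigma_0$ is planar, let $\delta$ be given by Lemma~\ref{Lem:gather}(1). Its arc cuts off a clopen set of ends of $\Sigma_0$. There is an arc in $\sigma_0$ with the same endpoints that cuts off the same ends. Since $\sigma_+$ is planar, an element of $H_+$ takes one arc to the other. Thus $T_\delta\in H_+H_-H_+$, and five factors suffice.
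\end{proof}

\subsection{The length function}
We need a version of the length functions of \cite[Section 5]{GRV}. To a subsurface $S$ we assign a vector space $V(S)$ over $\ZZ/2\ZZ$. In case (E), it is the span of the ends of $S$ that lie in $O$, inside the space with basis $O$. In case (G), it is the image of $H_1(S;\ZZ/2\ZZ)$ in the quotient of $H_1(\Sigma;\ZZ/2\ZZ)$ by the radical of the intersection form. The formula $\Delta(V,V')=\dim\big((V+V')/(V\cap V')\big)$ defines a metric on subspaces, with infinite values allowed. For $g\in\Gamma$, let
\[
\ell(g)=\Delta\big(V(\Sigma_X),V(g\Sigma_X)\big)+\Delta\big(V(\Sigma_Y),V(g\Sigma_Y)\big).
\]
Then $\ell(gg')\le\ell(g)+\ell(g')$, and $\ell$ vanishes on the stabilizer $\nu$ of $\gamma$ in $\Gamma$.

\begin{lemma}\label{Lem:length}
For every $g\in\Gamma$, the number $\ell(g)$ is finite. If $\ell(g)<2^k$, then $g\gamma$ crosses $\alpha_{k,j}$ for every $j$.
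\end{lemma}

\begin{proof}
In case (E), the symmetric difference of the end spaces of $\Sigma_X$ and $g\Sigma_X$ is compact and misses $X\sqcup Y$. So it contains only finitely many points of $O$. In case (G), choose a compact subsurface containing $\gamma$ and $g\gamma$ whose complementary components each have one boundary circle and genus $0$ or $\infty$. A planar component has $V=0$. Any other component has an end in $X\sqcup Y$, so it lies in $\Sigma_X$ if and only if it lies in $g\Sigma_X$. Thus $V(\Sigma_X)$ and $V(g\Sigma_X)$ have a common subspace of finite codimension. The same arguments apply to $\Sigma_Y$, and so $\ell(g)$ is finite.

Suppose $g\gamma$ is disjoint from $\alpha_{k,j}$. It cannot lie in $D_{k,j}$, because it separates $x$ from $y$, and these are both ends of the connected complement of $D_{k,j}$. So $D_{k,j}$ lies on one side of $g\gamma$, say in $g\Sigma_X$. It contains $2^k$ heavy pieces that lie in $\Sigma_Y$. Choose an end in $O$ from each in case (E), and a one-holed torus in each in case (G). These span a subspace of $V(g\Sigma_X)$ of dimension at least $2^k$ that meets $V(\Sigma_X)$ trivially; in case (G) this is because it is non-degenerate and orthogonal to $V(\Sigma_X)$. Hence $\ell(g)\ge2^k$.
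\end{proof}

\begin{proposition}\label{Prop:lower}
For every CB set $B\subset\Map(\Sigma)$ there is $C$ such that, if $\Phi(\mathbf a)\in B^n$ with $n\ge1$, then $\min\{2^k,\norm{\mathbf a_k}\}\le Cn$ for every $k$.
\end{proposition}

\begin{proof}
We first pass to words in $\Gamma$. Choose representatives $t$ for the cosets $\Gamma t$, including $1$, and let $\nu_0=\bigcap_t t^{-1}\nu t$. This is an open subgroup, so $B\subset(F_0\cup\nu_0)^b$ for some finite $F_0$ and some $b$. Write $\Phi(\mathbf a)=r_1\cdots r_{bn}$ with $r_i\in F_0\cup\nu_0$. Let $t_i$ represent $\Gamma r_1\cdots r_i$, so that $t_0=t_{bn}=1$, and put $s_i=t_{i-1}r_it_i^{-1}\in\Gamma$. If $r_i\in\nu_0$, then $t_i=t_{i-1}$ and $s_i\in\nu$. Therefore
\[
\Phi(\mathbf a)=s_1\cdots s_{bn},\qquad s_i\in F\cup\nu,
\]
where $F\subset\Gamma$ is a finite set depending only on $B$.

Let $C_1$ bound $\ell$ on $F$. Every prefix $g$ of this word has $\ell(g)\le C_1bn$. If $2^k\le C_1bn$, we are done. Otherwise Lemma~\ref{Lem:length} shows that $g\gamma$ crosses $\alpha_{k,2j}$ for every prefix $g$ and every $j$. The exponent of $\alpha_{k,2j}$ in $\Phi(\mathbf a)$ is the $j$th entry of $\mathbf a_k$. Lemma~\ref{Lem:twist} with $\mu=\{\gamma\}$ now gives $\norm{\mathbf a_k}\le C_2bn$, where $C_2$ depends only on $F$ and $\gamma$.
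\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:General}]
Let $f=\Phi\circ\xi\colon\Lambda\to\Map(\Sigma)$, with $\xi$ as in Lemma~\ref{Lem:cutoff}. Then $f(a)^{-1}f(b)=\Phi(\xi(b)-\xi(a))$. Proposition~\ref{Prop:upper} and the first inequality of the lemma give (Q1). Proposition~\ref{Prop:lower} and the second inequality give (Q2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $\FMap(\Sigma)$ be the open finite index subgroup that fixes each isolated maximal end. By \cite[Theorem 1.5]{GRV}, an essential shift from $x$ to $y$ satisfies one of two conditions. Either its pieces have finite positive genus and $E^G=X\sqcup Y$, or the $\FMap(\Sigma)$--orbit of some end of a piece has accumulation set $X\sqcup Y$. In both cases $X\ni x$ and $Y\ni y$ are closed and $\FMap(\Sigma)$--invariant. So the shift is two-sided, and Theorem~\ref{Thm:General} applies.
\end{proof}

\section{The Shark Tank}\label{Sec:Shark}

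Let $T$ be the cylinder $S^1\times\RR$ with the points $p_i=(1,i)$, $i\in\ZZ$, removed. Let $\calC=\calC(T)$ be the graph whose vertices are the isotopy classes of curves that separate the two ends of the cylinder. Two curves are joined by an edge with \emph{label} $p$ if they cobound an annulus whose only puncture is $p$. Write $d$ for the path metric. Schaffer-Cohen \cite{SC} proved that $\Map(T)$ acts transitively on the vertices of $\calC$, and that the orbit map is a quasi-isometry. So we must show that $\Lambda$ does not coarsely embed in $\calC$.

For $t\in\NN$, fill in the punctures $p_i$ with $\abs i>t$. Then squeeze the cylinder into $S^1\times(-t-1,t+1)$, keeping $S^1\times[-t-\frac12,t+\frac12]$ fixed. This defines a map $\pi_t\colon\calC\to\calC$. It collapses the edges with label $p_i$, $\abs i>t$, and sends every other edge to an edge with the same label. Each vertex is fixed by $\pi_t$ for all large $t$.

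\subsection{Finitely many labels}
For a finite set $L$ of punctures, let $d_L\ge d$ be the path metric, possibly infinite, that uses only edges with labels in $L$. An \emph{$r$--chain} is a sequence of points with consecutive distances at most $r$.

\begin{proposition}\label{Prop:color}
For integers $l\ge0$ and $r\ge1$ there is a number $N(l,r)$ with the following property. If $\abs L\le l$, the vertices of $\calC$ have a finite coloring in which every monochromatic $r$--chain for $d_L$ has $d_L$--diameter at most $N(l,r)$.
\end{proposition}

\begin{proof}
We use induction on $l$. If $L$ is empty, chains are constant. Otherwise choose $p\in L$, and let $T'=T\cup\{p\}$ and $L'=L-\{p\}$. The surface $T'$ is again a shark tank. Filling in $p$ gives a map $\phi\colon\calC(T)\to\calC(T')$ that is $1$--Lipschitz from $d_L$ to $d_{L'}$. Color $\calC(T')$ by induction, and partition it into maximal sets connected by monochromatic $r$--chains. Let $\Omega$ be one of these sets. It suffices to color $\phi^{-1}(\Omega)$ with two colors so that monochromatic $r$--chains in it have diameter bounded in terms of $l$ and $r$. The pair of colorings then has the required property.

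Fix $\beta_0\in\Omega$. Give $T'$ a hyperbolic metric as the infinite cyclic cover of a once-punctured torus, with $\beta_0$ a lift of the simple closed geodesic of slope $0$. Lift the ideal triangulation with slopes $0,1,\infty$ to the universal cover $\HH^2$. Its dual graph is a tree, and each triangle meets exactly one lift of the geodesic $\beta_0$.

We use the description of the fibers of $\phi$ from \cite{KLS,LMS}. Fix a lift $z_0\in\HH^2$ of $p$. Let $\beta\in\calC(T')$, realized as a geodesic. Its \emph{regions} are the components of the complement of its lifts in $\HH^2$. Given a point $z$ in a region, drag the image of $z$ in $T'$ to $p$ along the projection of a path from $z$ to $z_0$. This isotopy carries $\beta$ to a curve $[\beta,z]\in\phi^{-1}(\beta)$, which is well defined by the Birman exact sequence. Every curve in $\phi^{-1}(\beta)$ arises in this way. The curve $[\beta,z]$ depends only on the region containing $z$. It also determines that region, by the side of each of its lifts on which $z_0$ lies. Write $U(\alpha)$ for the region determined by $\alpha\in\calC(T)$. We have the following properties.
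\begin{enumerate}
\item[(a)] Two curves in $\phi^{-1}(\beta)$ are joined by an edge with label $p$ exactly when their regions share a boundary geodesic.
\item[(b)] If $\alpha$ and $\alpha'$ are joined by an edge with another label, then $U(\alpha)\cap U(\alpha')\ne\emptyset$. Indeed, one isotopy of $T'$ makes both curves geodesic.
\item[(c)] If $\beta$ and $\beta'$ are joined by an edge with label $q\in L'$, and $z$ lies on no lift of either, then $d_L([\beta,z],[\beta',z])\le2$. Indeed, these curves cobound an annulus whose punctures are $q$ and possibly $p$.
\end{enumerate}

Let $\calT(\alpha)$ be the set of triangles whose interiors meet $U(\alpha)$. It is a subtree of the dual tree. By (a) and (b), adjacent curves have intersecting subtrees. Put $n=N(l-1,r)+r$. Let $\calG$ be the graph whose vertices are the curves $\alpha$ with $d_{L'}(\phi(\alpha),\beta_0)\le n$, two being adjacent when their subtrees intersect. An $r$--chain for $d_L$ in $\phi^{-1}(\Omega)$ is then an $r$--chain in $\calG$.

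Conversely, let $\alpha$ be a vertex of $\calG$ and let $\Theta\in\calT(\alpha)$. For a generic point $z\in\Theta\cap U(\alpha)$, repeated use of (c) gives $d_L(\alpha,[\beta_0,z])\le2n$. As $z$ ranges over $\Theta$, the curve $[\beta_0,z]$ takes two values, and they are joined by an edge with label $p$. So adjacent vertices of $\calG$ are at $d_L$--distance at most $4n+1$.

It remains to color $\calG$. We use the layering argument for chordal graphs (compare \cite{BCD}). Choose a root in each component, and call the distance to the root the \emph{height}. We claim that two vertices of height $s\ge2$, joined by a path through heights at least $s$, are at distance at most $3$. The subtrees along the path have connected union. So do the subtrees of the vertices of height at most $s-2$ in that component, and the two unions are disjoint. Each of our two vertices has a neighbor of height $s-1$. The subtrees of these neighbors meet both unions, so both contain the segment joining the unions. This proves the claim.

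Color a vertex of height $s$ by the parity of $\lfloor s/r\rfloor$. A monochromatic $r$--chain has all its heights in one interval $[jr,(j+1)r)$. Any two of its terms are joined by a path through heights at least $(j-1)r$. If $(j-1)r\ge2$, descend from both terms to that height and apply the claim. Otherwise descend to the root. In both cases the terms are at distance at most $4r+3$ in $\calG$. So we may take $N(l,r)=(4r+3)(4n+1)$.
\end{proof}

\subsection{Interlaced tuples}
All tuples below are strictly increasing tuples of positive integers. We write $n<m$ if every entry of $n$ is less than every entry of $m$. A pair $(n,m)$ of $k$--tuples is \emph{interlaced} if $n_1<m_1<n_2<\dots<n_k<m_k$. The use of such pairs to obstruct embeddings of $c_0$ is due to Kalton \cite{Kal}. Besides Ramsey's theorem we need its canonical version.

\begin{fact}[Erd\H os--Rado \cite{ER}]\label{Fact:ER}
For any function $\lambda$ on the $k$--tuples from an infinite subset of $\NN$, there are a smaller infinite subset $M$ and a set $J\subset\{1,\dots,k\}$ such that two tuples from $M$ have the same value of $\lambda$ if and only if they agree in the positions in $J$.
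\end{fact}

\begin{proof}[Proof of Theorem~\ref{Thm:Shark}]
Suppose $F\colon\Lambda\to\calC$ is a coarse embedding. Choose an integer $r\ge1$ such that $d(F(a),F(b))\le r$ whenever $\norm{a-b}\le1$. Fix $k$, and for a $k$--tuple $n$ set
\[
a(n)=\sum_{i=1}^k\mathbf 1_{[1,n_i]}\in\Lambda,\qquad f(n)=F(a(n)).
\]
The image of $f$ is bounded. If $(n,m)$ is interlaced, or if $n$ and $m$ have $k-1$ entries in common, then $d(f(n),f(m))\le r$. If $n<m$, then $\norm{a(n)-a(m)}=k$. We will find $n<m$ with $d(f(n),f(m))$ bounded in terms of $r$ alone. For large $k$ this is a contradiction.

For each interlaced pair choose a path of length at most $r$ from $f(n)$ to $f(m)$. Let $\lambda_1,\dots,\lambda_r$ be its labels, padded with $p_0$ if necessary. These are functions of the $2k$--tuple $(n_1,m_1,\dots,n_k,m_k)$. We pass to an infinite subset of $\NN$, renumbered as $\NN$, on which
\begin{itemize}
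\item $d(f(n),f(m))$ depends only on the relative order of the entries of $n$ and $m$; and
\item each $\lambda_s$ satisfies the conclusion of Fact~\ref{Fact:ER} for a set $J_s\subset\{1,\dots,2k\}$.
\end{itemize}
Call $i\in\{1,\dots,k\}$ \emph{active} if some $J_s$ has largest element $2i-1$ or $2i$. At most $r$ indices are active.

For $0\le j\le k$, let $D_j=d(f(u,n),f(u,n'))$, where $u$ has length $j$ and $u<n<n'$. Then $D_k=0$, and we must bound $D_0$. If two $k$--tuples have the same first $j$ entries, their images are within $2D_j$, as we see by comparing both with a tuple whose tail is very large.

\smallskip\noindent
\textbf{Claim 1.} \emph{For $1\le j\le k$, we have $D_{j-1}\le D_j+2r$.}

Take $u<w<n<n'$, where $u$ has length $j-1$ and $w$ is one integer. In each of the $k$--tuples $(u,n)$ and $(u,n')$, delete the last entry and insert $w$. This moves each image by at most $r$, and the new images are at distance $D_j$.

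\smallskip\noindent
\textbf{Claim 2.} \emph{If $i<j$ and no index in $(i,j]$ is active, then $D_i\le5D_j+N(r,2r)$.}

Let $l=j-i$, $u=(1,3,\dots,2i-1)$ and $v=(2,4,\dots,2i)$. Consider the interlaced pairs that begin with $(u,v)$. On these, each $\lambda_s$ with $J_s\subset\{1,\dots,2i\}$ is constant. Let $L$ be the set of these constant values, so $\abs L\le r$. Every other $J_s$ has an element greater than $2j$.

Color $\calC$ using Proposition~\ref{Prop:color} for $L$ and $2r$. We now make four choices, in order.
\begin{itemize}
\item Choose a finite set $A$ of even integers greater than $2i$, so large that any coloring of its $l$--tuples with these colors is constant on the $l$--tuples of some subset of size $4l$.
\item Choose a $(k-j)$--tuple $w$ with entries greater than $\max A$.
\item Choose $t$ so that $\pi_t$ fixes $f(u,n,w)$ for every $l$--tuple $n$ from $A$.
\item Choose an interlaced pair $(z,z')$ of $(k-j)$--tuples with entries greater than $\max A+1$. Take the entries so large that, on pairs ending with $(z,z')$, no $\lambda_s$ with $\max J_s>2j$ takes a value in $\{p_{-t},\dots,p_t\}$. This is possible because each value of $\lambda_s$ determines the entries in the positions $J_s$.
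\end{itemize}
If $j=k$, the tuples $w,z,z'$ are empty. For an $l$--tuple $n$ from $A$, set $g(n)=\pi_tf(u,n,z)$. Since $\pi_t$ is $1$--Lipschitz,
\begin{equation}\label{Eq:close}
d\big(g(n),f(u,n,w)\big)\le2D_j.
\end{equation}

Let $(n,n')$ be an interlaced pair from $A$, and obtain $m$ by adding $1$ to each entry of $n'$. Each of $(u,n,z)$ and $(u,n',z)$ forms an interlaced pair with $(v,m,z')$. The map $\pi_t$ sends the two chosen paths to paths with labels in $L$. Hence $d_L(g(n),g(n'))\le2r$.

Take $e_1<\dots<e_{4l}$ in $A$ on whose $l$--tuples the color of $g$ is constant. The tuples $(e_s,e_{s+2},\dots,e_{s+2l-2})$, $1\le s\le2l$, are consecutively interlaced, so $g$ sends them to a monochromatic $2r$--chain for $d_L$. The first and last tuples satisfy $n<n'$. By Proposition~\ref{Prop:color} and \eqref{Eq:close},
\[
d\big(f(u,n,w),f(u,n',w)\big)\le4D_j+N(r,2r).
\]
This distance depends only on the order $u<n<n'<w$. So we may spread the entries out and find a $(k-j)$--tuple $w'$ with $n<w'<n'$. Then $d(f(u,n,w'),f(u,n,w))=D_j$ and $d(f(u,n,w'),f(u,n',w))=D_i$. Claim 2 follows.

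\smallskip
We can pass from $D_k=0$ to $D_0$ by using Claim 1 at most $r$ times and Claim 2 at most $r+1$ times. So $D_0$ is bounded in terms of $r$ alone, as required.
\end{proof}

\section{Two sources of universality}\label{Sec:Sources}

Besides shifts, there is a second source of universality. Following \cite{BQR}, a curve is \emph{peripheral} if $\Map(\Sigma)$ can move it off every compact set. A single tower of suitable non-peripheral curves is enough to embed all of $\Lambda$.

\begin{proposition}\label{Prop:nonperipheral}
Suppose $\Sigma$ has finitely many punctures and $\Map(\Sigma)$ is locally CB. If $\Sigma$ has finite positive genus, or contains arbitrarily large families of disjoint, pairwise non-isotopic, non-peripheral curves, then $\Map(\Sigma)$ is universal.
\end{proposition}

\begin{proof}
For each compact $K$ there is a finite set of curves $\mu_K$ such that a curve crossing none of them can be isotoped off $K$. One may take the boundary of a large subsurface of finite type together with curves that fill it.

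Fix a compact connected subsurface $K$ such that $\nu_K$ is CB and each complementary component has one boundary circle and genus $0$ or $\infty$. Call a curve \emph{anchored} if $\Map(\Sigma)$ cannot move it off $K$. Non-peripheral curves are anchored. Indeed, if $\alpha$ is not anchored, then $\langle T_\alpha\rangle$ is conjugate into $\nu_K$ and so is CB. For any compact $K'$, Fact~\ref{Fact:CB} and Lemma~\ref{Lem:twist}, applied to a high power of $T_\alpha$, then give a translate of $\mu_{K'}$ that $\alpha$ does not cross. So $\alpha$ is peripheral.

A \emph{reservoir} is a subsurface $R$ with one boundary circle, disjoint from $K$, that has infinite genus or is a disk minus a Cantor set. Since there are finitely many punctures, every subsurface of infinite type with compact boundary contains reservoirs outside any compact set. Given an essential curve $\alpha$ disjoint from $R$, push a finger of it into $R$ and build a tower along $R$ with $\alpha_1=\alpha$. Use one-holed tori as beads if $R$ has infinite genus, and disks minus Cantor sets otherwise.

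Suppose that all the curves $\alpha_j$ of this tower are anchored. We claim that $a\mapsto\tau^a$ is a quasi-isometric embedding of $\Lambda$. The group $H_R\subset\nu_K$ is CB. If $R$ has infinite genus, the $\tau_I$ form a CB set by Lemma~\ref{Lem:gather}(2). Otherwise, the arc of each curve $\delta$ in Lemma~\ref{Lem:gather}(1) divides the ends of $R$ into two Cantor sets. These curves then lie in one $H_R$--orbit, and again the $\tau_I$ form a CB set. So \eqref{Eq:levels} gives (Q1). Fact~\ref{Fact:CB} and Lemma~\ref{Lem:twist} with $\mu=\mu_K$ give (Q2).

It remains to choose $\alpha$ and $R$. If $\Sigma$ has finite positive genus, take $\alpha$ non-separating. Then every $\alpha_j$ is non-separating, and hence anchored. So assume the genus is $0$ or $\infty$. Anchored curves are then separating, and a separating curve is anchored exactly when neither of its sides can be moved off $K$.

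Suppose two disjoint anchored curves $\alpha,\alpha'$ cobound a subsurface of infinite type. Build the tower inside this subsurface. Each side of $\alpha_j$ contains a side of $\alpha$ or of $\alpha'$, so $\alpha_j$ is anchored.

Suppose there is no such pair, and cut $\Sigma$ along a large family of disjoint, non-isotopic anchored curves. Some component has infinite type, and it does not lie between any two of the curves. This forces the dual tree to be a path. Each region between consecutive curves has finite type and contains a puncture or a handle. If the family is large enough, these regions have total genus greater than $\genus(K)$. Then $\Sigma$ has infinite genus, and so does one of the two extreme components. Let $\alpha$ be the boundary of that component, take $R$ of infinite genus inside it, and let $D$ be the other side of $\alpha$. Thus $\genus(D)>\genus(K)$, and $\alpha_j$ bounds a surface $D_j\supset D$ obtained by adding $j-1$ handles.

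If $D$ has infinite genus, then $\alpha_j$ is in the orbit of $\alpha$ and is anchored. Let $D$ have finite genus, and suppose $\alpha_j$ misses a translate $gK$. Since $\alpha$ is anchored, $gK\subset D_j$. The components of $\Sigma-gK$ that do not contain $\alpha_j$ lie in $D_j$, so they are planar. Hence the part of $D_j-gK$ adjacent to $\alpha_j$ has genus $\genus(D_j)-\genus(K)\ge j-1$. Move $j-1$ of its handles across $\alpha_j$. The new curve misses $gK$ and is in the orbit of $\alpha$, which is a contradiction. So every $\alpha_j$ is anchored.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Classification}(1)]
The cases are exclusive by Theorem~\ref{Thm:Shark}, since $\Map(T)$ is not CB. Suppose $\Map(\Sigma)$ is not CB. Schaffer-Cohen \cite{SC} shows that $\Sigma$ is then translatable, that is, a bi-infinite chain of copies of one surface with two boundary circles. So there is a shift $h$ from $x$ to $y$ whose pieces contain all the genus and all the ends other than $x$ and $y$. If $h$ is a puncture shift, $\Sigma$ is the shark tank. Otherwise it suffices, by Theorem~\ref{Thm:General}, to show that $h$ is two-sided.

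By \cite[Theorems 1.6 and 1.4]{GRV}, either $E^G$ or the accumulation set of an $\FMap(\Sigma)$--orbit $O$ is a union of two disjoint, non-empty, closed, $\FMap(\Sigma)$--invariant sets $X$ and $Y$. A power of $h$ preserves $X$ and $Y$. Under this power, the orbit of any end other than $x$ and $y$ accumulates at both $x$ and $y$. It follows that $X=\{x\}$ and $Y=\{y\}$, up to order. Hence some piece has positive genus or an end in $O$, respectively, and $h$ is two-sided.
\end{proof}

For part (2) we recall the order of \cite{MR}: $z\preceq z'$ if $z'$ lies in the closure of the $\Map(\Sigma)$--orbit of $z$. Every end lies below a maximal end. In our setting the maximal ends form finitely many orbits, each finite or a Cantor set. Mark the following ends: each maximal end with finite orbit, two ends in each maximal Cantor orbit, and one further end for each maximal end $z'$ with finite orbit that is the only maximal end above some non-maximal end $z$, namely one such $z$. The number of marked ends is the invariant $\zeta(\Sigma)$ of \cite{BQR}.

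\begin{fact}\label{Fact:zeta}
Let $\Sigma$ be stable of genus $0$ or $\infty$, with $\Map(\Sigma)$ CB generated and without essential shifts. If $\zeta(\Sigma)\le2$, then $\Map(\Sigma)$ is CB \cite[Section 1]{BQR}. If $\zeta(\Sigma)=3$, then either $\Map(\Sigma)$ is hyperbolic or $\Sigma$ contains arbitrarily many disjoint non-peripheral curves \cite[Sections 1, 6 and 7]{BV}.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{Thm:Classification}(2)]
A universal group contains a quasi-isometric copy of $\ZZ^2$, so it is not hyperbolic. With finitely many punctures, every puncture shift is trivial. By Theorem~\ref{Thm:Main} we may therefore assume there is no essential shift. By Proposition~\ref{Prop:nonperipheral} and Fact~\ref{Fact:zeta}, it remains to find arbitrarily many disjoint non-peripheral curves when $\zeta(\Sigma)\ge4$. This is the range treated in \cite{BQR}; we include the short argument.

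Let $\Gamma=\FMap(\Sigma)$. The maximal ends in the closure of the $\Gamma$--orbit of a marked end lie in a single point or a single Cantor orbit, which we call its \emph{owner}. Each owner has at most two marked ends. So there are two disjoint pairs of marked ends, each with two different owners. Since $\Gamma$ has finite index, every non-empty closed $\Gamma$--invariant set contains a maximal end. Hence the two ends of a pair have disjoint $\Gamma$--orbit closures.

Choose a compact connected subsurface that separates these two closures from each other, for both pairs and for each of their finitely many $\Map(\Sigma)$--translates. No connected subsurface containing one of the pairs can be moved off it. So every curve that separates one pair from the other is non-peripheral. As $\Sigma$ has infinite type, there are arbitrarily large families of disjoint, non-isotopic curves of this kind.
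\end{proof}

\end{document}
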